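\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\G{\Gamma}\def\E{\mathcal E}\def\CO{\mathcal O}
\def\Frob{{\rm Frob}}\def\Gal{{\rm Gal}}\def\dR{{\rm dR}}

\title[The theorem of Li, Long and Yang]{The Atkin--Swinnerton-Dyer
congruences of Li, Long and Yang by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Long and Yang showed that the weight 3 cusp forms for a noncongruence
subgroup of index 3 in $\G^1(5)$ have a modular Scholl representation, and
that they satisfy Atkin--Swinnerton-Dyer congruences with two newforms of
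level 27. We obtain the modularity by summing one character sum in two ways.
The proof needs no Faltings--Serre argument, no modularity lifting theorem and
no machine computation. The congruences are proved at every prime other than 3.
\end{abstract}

\maketitle

\section{Introduction}

Let $g=\sum b_n(g)q^n$, $q=e^{2\pi i\tau}$, be a normalized newform of weight
3, level $N$ and character $\chi$. For $p\nmid N$, Hecke's recursion reads
\[
b_{np}(g)-b_p(g)b_n(g)+\chi(p)p^2b_{n/p}(g)=0 .
\]
Deligne \cite{Del} found in the parabolic cohomology of the modular curve an
$l$-adic representation $\rho_g$ of $\Gal(\overline\Q/\Q)$ on which the
geometric Frobenius $\Frob_p$, $p\nmid lN$, has characteristic polynomial
$T^2-b_p(g)T+\chi(p)p^2$. It is absolutely irreducible \cite{Rib}.

For noncongruence subgroups, Atkin and Swinnerton-Dyer \cite{ASD} saw in
examples that the recursion survives as a congruence. Scholl \cite{Sch}
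explained this by attaching $l$-adic and crystalline cohomology groups to
such spaces of cusp forms. Occasionally the congruence involves the
coefficients of a true newform.

\begin{defn}
A cusp form $f=\sum a_n(f)q^{n/\mu}$ of weight 3, with coefficients integral
outside $M$, satisfies the \emph{Atkin--Swinnerton-Dyer relation} with $g$ if
\begin{equation}\label{asd}
\bigl(a_{np}(f)-b_p(g)a_n(f)+\chi(p)p^2a_{n/p}(f)\bigr)/(np)^2
\end{equation}
is integral at the places above $p$, for all primes $p\nmid MN$ and all $n\ge1$.
\end{defn}

Let $\G^1(5)$ be the group of matrices in $SL_2(\Z)$ that are lower triangular
unipotent modulo 5. Let $\G$ be its subgroup of index 3 for which
$X_\G\to X_{\G^1(5)}$ is ramified exactly at the cusps $\infty$ and $-2$; these
then have width 15. From now on $\chi$ is the quadratic character of conductor 3.

\begin{theorem}[Li, Long and Yang \cite{LLY}]\label{main}
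\
\begin{enumerate}
\item $X_\G$ has a model over $\Q$ whose complete local ring at $\infty$ is
$\Q[[q^{1/15}]]$ (that is, $\kappa=1$ in the notation of \cite{LLY}). The space
$S_3(\G)$ has a basis of two forms with coefficients in $\Z[i,1/3]$,
\begin{multline*}
f_\pm=q^{1/15}\pm iq^{2/15}-\tfrac{11}3q^{4/15}\mp\tfrac{16}3iq^{5/15}
-\tfrac49q^{7/15}\\
\pm\tfrac{71}9iq^{8/15}+\tfrac{932}{81}q^{10/15}+\cdots.
\end{multline*}
\item There are newforms of weight $3$, level $27$ and character $\chi$,
\[
g_\pm=q\mp3iq^2-5q^4\pm3iq^5+5q^7\pm3iq^8+9q^{10}\pm15iq^{11}-\cdots,
\]
such that, for every $l$, the Scholl representation $\rho_l$ of $S_3(\G)$
becomes $\rho_{g_+}\oplus\rho_{g_-}$ over $\Q_l(i)$.
\item $f_+$ satisfies the Atkin--Swinnerton-Dyer relation with $g_+$, and $f_-$
with $g_-$, at every prime $p\ne3$.
\end{enumerate}
\end{theorem}

The proof of (2) in \cite{LLY} uses the Faltings--Serre method, with computed
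Frobenius traces and tables of newforms and of cubic and quartic fields.
Atkin, Li, Liu and Long \cite{ALLL} recast the example in a general theory,
which rests on Serre's conjecture and modularity lifting theorems.

The work closest to ours is hypergeometric. Li, Liu and Long \cite[\S5]{LLL}
wrote the traces of $\rho_l$ as character sums, and \cite{DFLST} connects these
cusp forms with ${}_3F_2$ series. The relevant sum is a finite field
${}_3F_2(\frac13,\frac13,\frac23;1,1;1)$. Dawsey and McCarthy \cite{DM}
conjectured that it equals $b_p(g_\pm)$. Grove \cite{Gro} proved this from
congruences modulo $p^2$ and Weil bounds, and expressed $g_\pm$ by eta products.
Combining these results would give another route to the traces in (2). We assume
none of them.

Here is our argument. After describing the elliptic surface of $\G$ in \S2 and
proving (1) in \S3, we write the trace of $\Frob_p$ in \S4 as a sum over two
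variables. By Cardano's formula, the inner sum counts the points of an elliptic
curve with a point of order 3. The outer sum is therefore a trace on the
parabolic cohomology of a \emph{congruence} curve, and (2) follows in \S5. In
\S6 an automorphism of order 4 carries (2) over to crystalline cohomology, with
no division into cases modulo 3.

It then remains to turn a Frobenius relation into congruences. For $p\ge7$ this
is Scholl's theorem, on which the earlier proofs rely. Its hypotheses exclude
the prime 2 and the primes dividing the cusp width (see \cite[\S2]{KS}). To
reach $p=2$ and $p=5$ we prove this step as well, adapting Scholl's method, in
\S6 for odd $p$ and in \S7 for $p=2$. The prime 2 is included in the statement
of \cite{LLY} but not in its proof.

\section{The elliptic surface of $\G$}

Put $Q=q^{1/5}$ and $\varpi=q^{1/15}$. We recall the classical description of
level 5 (see \cite{Beu,Duke}). The function
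\[
s=Q\prod_{n\ge1}(1-Q^n)^{5\left(\frac n5\right)}=Q-5Q^2+15Q^3-30Q^4+\cdots
\]
is a Hauptmodul for $\G^1(5)$, with its zero at $\infty$ and its pole at $-2$.
The universal curve is
\begin{equation}\label{E}
E_s:\quad y^2+(1+s)xy+sy=x^3+sx^2 ,
\end{equation}
with $(0,0)$ of order 5. It has discriminant $s^5(1-11s-s^2)$ and
$c_4=1-12s+14s^2+12s^3+s^4$. Write $\omega=dx/(2y+(1+s)x+s)$.

The function $t=s^{1/3}\in\varpi+\varpi^4\Z[1/3][[Q]]$ is a Hauptmodul for $\G$.
We take the $t$-line as the model of $X_\G$. Since $E_0$ is the split nodal cubic
$y^2+xy=x^3$, over $\Z[1/3][[t]]=\Z[1/3][[\varpi]]$ the curve \eqref{E} is the
Tate curve $\mathbb G_m/\varpi^{15\Z}$. Let $u$ be the coordinate on
$\mathbb G_m$. The zero section $O$ is $u=1$, and some multiple $P$ of $(0,0)$ is
$u=\varpi^3$.

Substitution in \eqref{E}, with $s=t^3$, shows that
\[
A(t,x,y)=\Bigl(-\frac1t,\ \frac{x+s}{s^2},\ \frac{x+y+s}{s^3}\Bigr)
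\]
is an automorphism of the family over $t\ne0,\infty$. It satisfies
$A^*\omega=s\omega$ and $A^2=[-1]$.

\begin{lemma}\label{model}
The family $E_{t^3}$ has a model $\pi:\E\to\PP^1$, with $\E$ smooth and
projective over $\Z[1/3]$, on which $A$ acts. The fibres at $0$ and $\infty$ are
split $15$-gons, and the other fibres are the cubics \eqref{E}.
\end{lemma}

\begin{proof}
In any characteristic, a singular point of the surface \eqref{E} satisfies
$xy+y=x^2$ and $y^2+xy=x^3$. These give $x=y=0$, and then the derivative in $y$
gives $s=0$. The cover $s=t^3$ is \'etale for $t\ne0$. Above $t=0$ we have the
Tate singularity $XY=\varpi^{15}$, whose standard resolution produces the
15-gon. Glue two copies of the resolved surface by $A$.
\end{proof}

The discriminant has degree 36, so the Hodge bundle is $\CO(3)$. Hence, in every
characteristic other than 3, $\Omega^2_\E=\pi^*\CO(1)$ and $H^1(\E,\CO)=0$.

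\section{The cusp forms of weight 3}

Cusp forms $f\in S_3(\G)$ correspond to holomorphic 2-forms
$f\,\frac{d\varpi}\varpi\wedge\frac{du}u$ on $\E$ \cite{Shi}. A basis of the
latter is $\alpha_j=t^j\frac{dt}t\wedge\omega$, $j=1,2$, and
$A^*\alpha_1=\alpha_2$, $A^*\alpha_2=-\alpha_1$.

Write $\omega=z\,du/u$, with $z\in1+Q\Z[[Q]]$. Then $z^4c_4$ is the Eisenstein
series $1+240Q^5+\cdots$, so $z=1+3Q+4Q^2+2Q^3+\cdots$. The form corresponding to
$\alpha_j$ is
\[
f_j=t^jz\,\frac{Q}{s}\frac{ds}{dQ}=t^j(1-2Q-6Q^2+7Q^3+\cdots)\in\Z[1/3][[\varpi]].
\]
Since $t=\varpi(1-\frac53Q+\frac{20}9Q^2-\frac{85}{81}Q^3+\cdots)$, we get
\[
f_1=\varpi\bigl(1-\tfrac{11}3Q-\tfrac49Q^2+\tfrac{932}{81}Q^3+\cdots\bigr),\qquad
f_2=\varpi^2\bigl(1-\tfrac{16}3Q+\tfrac{71}9Q^2+\cdots\bigr).
\]
This proves Theorem \ref{main}(1), with $f_\pm=f_1\pm if_2$. The 2-form
$\alpha=\alpha_1+i\alpha_2$ belonging to $f_+$ satisfies $A^*\alpha=-i\alpha$.

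\section{The traces of the $l$-adic representation}

The parabolic cohomology of a family $\pi$ of elliptic curves over a curve $X/\Q$
is $H^1(X_{\overline\Q},j_*R^1\pi_*\Q_l)$, where $j$ is the inclusion of the locus
of smooth fibres. Scholl's representation $\rho_l$ is the parabolic cohomology
$W$ of the universal curve $E_{t^3}$ (cf.\ \cite[\S3]{ALL}). In odd weight the
$\Q$-structure of this curve is fixed by requiring $du/u$ to be rational at
$\infty$ \cite[\S2]{KS}, as it is here; see also Remark \ref{twist}. The space $W$
has dimension $2\dim S_3(\G)=4$. It is the orthogonal complement in
$H^2(\E_{\overline\Q},\Q_l)$ of $O$ and the fibre components.

We compare $W$ with the parabolic cohomology $W'$ of the following family over
the $v$-line:
\begin{equation}\label{C}
C_\lambda:\quad Y^2=(1-3X)^2-4\lambda X^3,\qquad
\lambda=\frac{27r}{1+27r},\quad r=v^3 .
\end{equation}
The point $(0,1)$ has order 3. Indeed, over the $r$-line this is the standard
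family for $\G_1(3)$, with minimal model $y^2+(1+27r)xy+r(1+27r)^2y=x^3$. Its
fibre at $\lambda=\infty$ is additive, and
\begin{equation}\label{j}
j(C_\lambda)=(1+27r)(1+3r)^3/r^3 .
\end{equation}

For a Weierstrass cubic $C$ over $\F_p$ put $a(C)=p+1-\#C(\F_p)$. When
$p\equiv1\pmod3$, let $\psi$ be a cubic character of $\F_p^\times$. In sums
involving $\psi$ we omit the terms in which a numerator or denominator vanishes.
The next lemma is a form of a known hypergeometric evaluation (see \cite{Len}).
We prove it by counting the roots of a cubic.

\begin{lemma}\label{cardano}
If $p\equiv1\pmod3$ and $\lambda\in\F_p\setminus\{0,1\}$, then
\[
K(\lambda):=\sum_{w\in\F_p}\psi\Bigl(\frac{w(1-\lambda w)}{1-w}\Bigr)=-a(C_\lambda).
\]
\end{lemma}

\begin{proof}
We claim that, for every $R\in\F_p$,
\begin{equation}\label{count}
\#\{n\in\F_p:n(n-3)^2=R\}-1=\sum_{c\in\F_p^\times,\ (1+c)^2/c=R}\psi(c).
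\end{equation}
For $R=0$ or $4$ both sides are 1. Otherwise use Cardano's substitution
$n=(1+\zeta)^2/\zeta$, which gives $n(n-3)^2=(1+c)^2/c$ with $c=\zeta^3$. The
elements $n\in\F_p$ correspond to the pairs $\{\zeta,\zeta^{-1}\}$ in
$\F_p^\times\cup U$, where $U\subset\F_{p^2}^\times$ is the subgroup of order
$p+1$. Cubing is bijective on $U$, while $c\in\F_p^\times$ has
$1+\psi(c)+\psi(c^{-1})$ cube roots in $\F_p^\times$. This proves \eqref{count}.

Let $\phi$ be the Legendre symbol. The argument of $\psi$ in $K(\lambda)$ equals
$c$ exactly when $\lambda w^2-(1+c)w+c=0$. Hence
\[
K(\lambda)=\sum_{c\ne0}\psi(c)\,\phi\bigl((1+c)^2-4\lambda c\bigr).
\]
Multiply \eqref{count} by $\phi(R(R-4\lambda))$, whose sum over $R$ is $-1$, and
sum over $R$. The right side becomes $K(\lambda)$ without its term $c=-1$, that
is, $K(\lambda)-\phi(\lambda)$. With $X=1/n$, the left side becomes
\[
1+\sum_{X\ne0,\,1/3}\phi\bigl((1-3X)^2-4\lambda X^3\bigr)
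=-a(C_\lambda)-\phi(-3\lambda).
\]
Finally, $\phi(-3)=1$.
\end{proof}

\begin{prop}\label{traces}
For all large $p$, the traces of $\Frob_p$ on $W$ and on $W'$ are the same
rational integer.
\end{prop}

\begin{proof}
By the Lefschetz formula the trace on $W$ is $-\sum_{t\in\PP^1(\F_p)}a(E_{t^3})$,
computed with minimal Weierstrass models, and likewise for $W'$. The
corresponding sums over the $s$-line and the $r$-line vanish, because $\G^1(5)$
and $\G_1(3)$ have no cusp forms of weight 3. If $p\equiv2\pmod 3$, cubing is
bijective, so both traces are 0. If $p\equiv1\pmod3$, counting cube roots shows
that the traces are $S+\overline S$ and $S'+\overline{S'}$, where
\[
S=-\sum_{s\ne0}\overline\psi(s)\,a(E_s),\qquad
S'=-\sum_{\lambda\ne0,1}\psi\Bigl(\frac\lambda{1-\lambda}\Bigr)a(C_\lambda).
\]
Here we used that $27r=\lambda/(1-\lambda)$ and that the additive fibre
contributes 0.

For $s\ne0$, the substitution $x=-s\lambda$, $y=x^2w$ turns the part $x\neq0$ of
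\eqref{E} into
\[
-s\,\lambda w(1-\lambda w)=(1-\lambda)(1-w),\qquad\lambda\ne0 .
\]
Thus the points of $E_s$ are the solutions with both sides nonzero, together with
five more: $O$, the two points with $x=0$, and $(\lambda,w)=(1,0),(1,1)$. Since
$\sum_s\overline\psi(s)=0$ and $\psi(-1)=1$,
\[
S=\sum_{\lambda,w}\psi\Bigl(\frac{\lambda w(1-\lambda w)}{(1-\lambda)(1-w)}\Bigr)
=\sum_{\lambda\ne0,1}\psi\Bigl(\frac\lambda{1-\lambda}\Bigr)K(\lambda)=S'.
\qedhere
\]
\end{proof}

\section{Comparison with the newforms of level 27}

By the dimension formula, $S_3(\G_0(27),\chi)$ has dimension 3 and
$S_3(\G_0(9),\chi)=0$. So the former space is spanned by three newforms. By the
usual criterion for eta products it contains
\begin{align*}
h_1&=\eta(3\tau)^5\eta(9\tau)
=q-5q^4+5q^7+9q^{10}-10q^{13}-11q^{16}-16q^{19}+45q^{22}+\cdots,\\
h_2&=\eta(3\tau)\eta(9\tau)^5
=q^2-q^5-q^8-5q^{11}+5q^{14}+6q^{17}+5q^{20}-4q^{23}+\cdots.
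\end{align*}
Comparing coefficients up to the Sturm bound 9 gives $T_2h_1=-9h_2$ and
$T_2h_2=h_1$. Thus
\[
g_\pm=h_1\mp3ih_2
\]
has $T_2$-eigenvalue $\mp3i$. The third eigenvalue of $T_2$ is rational, so all
three are simple. Hence $g_+$ and $g_-$ are newforms, and the third newform $g_0$
has rational coefficients. Twisting by $\chi$ acts as complex conjugation on the
$b_p$ with $p\ne3$. It therefore exchanges $\rho_{g_+}$ and $\rho_{g_-}$ and fixes
$\rho_{g_0}$.

\begin{lemma}\label{embed}
Over $\Q_l(i)$, the representation $W'$ embeds in
$\rho_{g_+}\oplus\rho_{g_-}\oplus\rho_{g_0}$.
\end{lemma}

\begin{proof}
By Deligne's construction, this sum is the parabolic cohomology of the universal
curve for $\G_0(27)\cap\G_1(3)$ over $X_0(27)$. We may replace that curve by its
quotient $C'$ by the cyclic subgroup of order 9. Then $j(C')=j(9\tau)$.

Map $X_0(27)$ to the $v$-line, over $\Q$, by $v=h_2/h_1$. Then
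$r=(\eta(9\tau)/\eta(3\tau))^{12}$, and \eqref{j} is the classical formula of
level 3 for $j(9\tau)$. So the pullback of \eqref{C} is the twist of $C'$ by a
character $\varepsilon$ of order at most 2 of the Galois group of $\Q(X_0(27))$.
The 3-torsion of both curves has semisimplification $1\oplus\chi$. This forces
$\varepsilon=1$ or $\chi$, and neither twist changes the sum. Pullback along a
finite map is injective on parabolic cohomology, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{traces} and Chebotarev's theorem, $W$ and $W'$ have the same
semisimplification. By Lemma \ref{embed} it is the sum of two of $\rho_{g_+}$,
$\rho_{g_-}$, $\rho_{g_0}$. Its traces are rational, so these two are
$\rho_{g_+}$ and $\rho_{g_-}$. Now $A$ commutes with the Galois action and has
square $-1$ on $W$. It also acts on rational Betti cohomology, so $i$ and $-i$ each
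occur twice as eigenvalues. The two eigenspaces give the required direct sum.
\end{proof}

\section{The congruence relations}

Take $l=3$, and let $g\in\{g_+,g_-\}$ be the form for which $\rho_g$ is the
$(-i)$-eigenspace of $A$ on $W$. Fix $p\ne3$ and put $b=b_p(g)$. Note that $g$ does
not depend on $p$. Let $F$ be the crystalline Frobenius on $H=H^2_\dR(\E/\Z_p)$.
We tensor all modules with $\Z[i]$ when necessary, and extend operators linearly.

\begin{lemma}\label{frob}
$(F^2-bF+\chi(p)p^2)\alpha=0$ in $H[1/p]$.
\end{lemma}

\begin{proof}
By Katz and Messing \cite{KM}, the characteristic polynomial of Frobenius on
$H^2$ of a smooth projective variety over a finite field is the same in
crystalline and $l$-adic cohomology. Apply this to the twists of $\E_{\F_{p^k}}$
by the powers of $A$. It shows that $A^jF^k$ on $H[1/p]$ has the same trace as
$A^j\Frob_p^k$ on 3-adic $H^2$. The same holds on the span of $O$ and the fibre
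components, hence on its orthogonal complement. So $F$ has characteristic
polynomial $T^2-bT+\chi(p)p^2$ on the $(-i)$-eigenspace of $A$ in that complement.
This eigenspace contains $\alpha$, since a 2-form restricts to zero on curves.
\end{proof}

Let $B$ be the $p$-adic completion of $\Z_p((\varpi))$. Put
$\theta=\varpi\,d/d\varpi$, and let $V$ be the substitution
$\varpi\mapsto\varpi^p$.

\begin{prop}\label{exact}
The series $e=\chi(p)f_+-bVf_++p^2V^2f_+$ lies in $\theta^2B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(3), granting the proposition]
The coefficient of $\varpi^{np}$ in $\chi(p)e$ is divisible by $(np)^2$ in
$\Z_p\otimes\Z[i]$. As $\chi(p)b=b_p(\overline g)$, this is the relation \eqref{asd}
between $f_+$ and $\overline g$, at every $p\ne3$. Since $a_5(f_+)-b_5(g_-)=-7i/3$
is not divisible by 5, we must have $\overline g=g_+$. Complex conjugation gives
the relation between $f_-$ and $g_-$.
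\end{proof}

To prove the proposition for odd $p$, we divide Lemma \ref{frob} by $p^2$ and
restrict it to the Tate curve $T$ over $B$. We work relative to the pair of
sections $Z=O\sqcup P$. This replaces the cusp width 15 by 3, and so covers $p=5$.

\begin{lemma}\label{free}
$H^2_\dR((\E,Z)/\Z_p)$ injects into $H[1/p]$.
\end{lemma}

\begin{proof}
It injects into $H$ because $H^1_\dR(\PP^1)=0$. The $p$-torsion of $H$ is a
quotient of $H^1_\dR(\E_{\F_p})$. As $H^1(\CO)=0$, it suffices to show that a
regular 1-form $\beta$ on $\E_{\overline\F_p}$ is zero. Now $\beta\wedge d\pi$ is a
section of $\Omega^2\otimes\pi^*\CO(2)=\pi^*\CO(3)$, and it vanishes at the critical
points of $\pi$. There are at least five singular fibres, so $\beta\wedge d\pi=0$.
Hence $\beta$ is the pullback of a rational 1-form on $\PP^1$. Restriction to $O$
shows that this form is regular, so it is zero.
\end{proof}

\begin{lemma}\label{tate}
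The module $L=H^1_\dR((T,Z)/B)$ has a basis $du/u,\ \xi,\ \xi'$ in which the
Gauss--Manin connection is
\[
\nabla_\theta(du/u)=15\xi+3\xi',\qquad \nabla\xi=\nabla\xi'=0 .
\]
\end{lemma}

\begin{proof}
We compute over $\Z_p[[\varpi]]$, using the relative dualizing sheaf and the
standard charts along the 15-gon. Cut the polygon at a component outside the short
arc from $O$ to $P$. There are two constant \v Cech cocycles: $\xi$, a jump of 1
across the cut, and $\xi'$, the function on $Z$ that is 0 on $O$ and 1 on $P$. Being
constant, they are horizontal. At $\varpi=0$ they form a basis of $H^1(\CO(-Z))$,
which is the quotient of the de Rham group by $du/u$. By Nakayama's lemma the three
classes form a basis.

Take the branch of $u$ with $u=1$ on $O$ and $u=\varpi^3$ on $P$. The absolute form
$du/u$ jumps by $15\,d\varpi/\varpi$ across the cut. It restricts to 0 on $O$ and to
$3\,d\varpi/\varpi$ on $P$. This is the stated formula, up to the signs of $\xi$ and
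$\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact} for odd $p$]
We use the divided Frobenius of Fontaine--Messing and Kato \cite{FM,Kato}. For
$p>2$, the restriction of $F$ to $R\G(\Omega^{\ge2})$ is $p^2F'$ for a functorial map
$F':R\G(\Omega^{\ge2})\to R\G(\Omega^\bullet)$, and $F'=p^{-2}\Phi^*$ whenever there
is a lift $\Phi$ of Frobenius. (On a divided power envelope with ideal $J$, the
complex $\Omega^{\ge2}$ is represented by $J^{[2-\bullet]}\Omega^\bullet$, on which
Frobenius is divisible by $p^2$. This applies equally to pairs, and over $B$, which
has the $p$-basis $\varpi$.)

Since $Z$ is a curve, $\alpha$ defines a class of the pair $(\E,Z)$ with values in
$\Omega^{\ge2}$. By Lemmas \ref{frob} and \ref{free},
\[
\chi(p)\alpha-bF'\alpha+FF'\alpha=0\quad\text{in }H^2_\dR((\E,Z)/\Z_p).
\]
On $(T,Z)$ the map $(\varpi,u)\mapsto(\varpi^p,u^p)$ lifts Frobenius. Pulling back,
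we find that $e\,\frac{d\varpi}\varpi\wedge\frac{du}u$ is zero in
$H^2_\dR((T,Z)/\Z_p)$. By the Leray sequence this group contains
$L/\nabla_\theta L$. So
\[
e\,du/u=\nabla_\theta(c_0\,du/u+c_1\xi+c_2\xi')\quad\text{with }c_0,c_1,c_2\in B .
\]
Lemma \ref{tate} gives $e=\theta c_0$ and $3c_0+\theta c_2=0$. Hence
$e=-\frac13\theta^2c_2$.
\end{proof}

\begin{rem}\label{twist}
As in \cite[\S6]{LLY}, one can dispense with the normalization of the
$\Q$-structure in \S4. Suppose only that $\rho_l=W\otimes\nu$, with $\nu$ quadratic
and unramified outside 30. For $p\equiv1\pmod3$, Scholl's five-term congruence at
$n=1$ gives $a_{p^2}(f_+)-2\nu(p)b\,a_p(f_+)+b^2\equiv0\pmod p$. By \eqref{asd} this
says $2(1-\nu(p))b^2\equiv0$. For $p=7,13,31$ we have $b=5,-10,-1$, so $\nu$ is
trivial at these primes. Hence $\nu=1$ or $\chi$, and $W\otimes\nu\cong W$.
\end{rem}

\section{The congruence relations at 2}

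For $p=2$ the map $F'$ is not available, and we work on the base instead. Put
$\Lambda=s(1-11s-s^2)$. Let $R$ and $R'$ be the 2-adic completions of
$\Z_2[t,1/\Lambda]$ and $R[1/(1+s)]$. As $1+s$ is the Hasse invariant, $R'$ describes
the ordinary locus. Let $M\subset M'$ be the modules $H^1_\dR(E_{t^3})$ over these
rings, and put $D=\nabla_{d/ds}$. A prime on a function denotes $d/ds$.

We use two lifts of Frobenius. The first, $\sigma:t\mapsto t^2$, is defined on $R$.
The second, $V$, is defined on $R'$ by dividing by the canonical subgroup
\cite[Ch.~3]{Katz}, with $Vt=t^2(Vs/s^2)^{1/3}$. It extends over the cusps, and at
$\infty$ it is $\varpi\mapsto\varpi^2$. Write $F_\sigma$ and $F_V$ for the resulting
maps on $M'$ and on $M'ds$, and put $Vs=s^2+2\delta$. The Taylor formula for a change
of lift is $F_V(m)=\sum_{n\ge0}\frac{(2\delta)^n}{n!}F_\sigma(D^nm)$. It gives
$F_V\equiv F_\sigma\pmod2$ and
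\begin{equation}\label{homotopy}
(F_V-F_\sigma)(m\,ds)=\nabla h(m\,ds),\qquad
h(m\,ds)=\sum_{n\ge1}\frac{(2\delta)^n}{n!}F_\sigma(D^{n-1}m).
\end{equation}

\begin{lemma}\label{two}
If $m=c\,\omega$ with $c\in R$, then $h(m\,ds)\in2M+4M'$.
\end{lemma}

\begin{proof}
We need two classical formulas. The Picard--Fuchs equation is Ap\'ery's equation
$D(\Lambda D\omega)=(3+s)\omega$ \cite{Beu}. Ramanujan's modular equation of degree 2
\cite[Ch.~32, Entry 1]{Ber} says that, for a certain $k\in Q\Z[[Q]]$,
\[
s=k\Bigl(\frac{1-k}{1+k}\Bigr)^2,\qquad Vs=k^2\,\frac{1+k}{1-k}.
\]
Thus $k\equiv s\pmod4$ and $\delta\equiv s^3/(1+s)\pmod2$.

The number $2^n/n!$ is divisible by 4 unless $n$ is a power of 2. Also
$F_\sigma\omega\in2M$, and $D^4\equiv0\pmod2$ because the 2-curvature $D^2$ is
nilpotent. So only $n=2$ and $n=4$ contribute modulo 4, and
\[
h(m\,ds)\equiv2F_\sigma(\delta Dm+\delta^2D^3m)\pmod{4M'} .
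\]
Modulo 2 and $\omega$, Ap\'ery's equation gives
$D^2\omega\equiv(1+s)^2\Lambda^{-1}D\omega$ and
$D^3\omega\equiv(1+s)\Lambda^{-1}D\omega$. Since $\Lambda\equiv s+s^2+s^3$, we find
\[
\delta Dm+\delta^2D^3m\equiv\Lambda^{-1}(s^4c+s^6c')\,D\omega\pmod{2,\ \omega}.
\]
The poles at $s=-1$ have cancelled, and the right side lies in $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact} for $p=2$]
View $\alpha$ as an element of $R\,\omega\,ds$, so that $F_\sigma\alpha\in4M\,ds$.
Restricting Lemma \ref{frob} to the family over $R$ gives
\[
\chi(2)\alpha-\tfrac b4F_\sigma\alpha+\tfrac14F_\sigma^2\alpha\in\nabla M[1/2].
\]
By \eqref{homotopy}, replacing $F_\sigma$ by $F_V$ adds $\nabla$ of
$\frac14(F_V-b)h(\alpha)+h(\frac14F_\sigma\alpha)$. This element lies in
$M'+\frac12M$, by Lemma \ref{two} and $F_V\equiv F_\sigma\pmod2$. Hence
\[
\chi(2)\alpha-\tfrac b4F_V\alpha+\tfrac14F_V^2\alpha=\nabla\mu,\qquad
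\mu\in M'+M[1/2].
\]
The left side is a 2-adic modular form of weight 3, holomorphic at all cusps, whose
expansion at $\infty$ is $e$.

Let $G$ be the image of $\mu$ modulo $\omega$. It is a section over $R'[1/2]$ of the
dual Hodge bundle $\CO(-3)$. At a cusp of width $w$ the Tate basis satisfies
$\nabla_\theta(du/u)=w\xi$ and $\nabla\xi=0$. So $\theta^2G$ is $-w$ times the
expansion of the left side there, and the expansion of $G$ has no negative powers.

Suppose that $G$ is not integral. Choose $n\ge1$ so that $2^nG$ is integral and
nonzero modulo 2. Since $\mu\in M'+M[1/2]$ and $R[1/2]\cap R'=R$, the reduction of
$2^nG$ is regular away from the cusps. We have just seen that it is regular at the
cusps. It is then a nonzero global section of $\CO(-3)$, which is impossible. So $G$
is integral, and its expansion at $\infty$ gives
$e=-\frac1{15}\theta^2G\in\theta^2B$.
\end{proof}

This finishes the proof of Theorem \ref{main}.

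\end{document}
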